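\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ric}
\allowdisplaybreaks

\title{Kolmogorov and bi-Kolmogorov operators in $L^p$:\\ a dichotomy governed by volume doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetric Kolmogorov operator $L$ of a measure $\mu$ whose Bakry--\'Emery curvature is bounded below, on $\R^N$, on a manifold or on a metric measure space. We prove that only two behaviours occur on $L^p(\mu)$. If $\mu$ is locally doubling, then $L$ and $-L^2$ generate analytic semigroups of angle $\pi/2$ for all $1\le p<\infty$. Otherwise the angle of analyticity of $e^{tL}$ is exactly $\arccos|1-2/p|$ for every $p$, and the exponents for which $-L^2$ is a generator form an interval with endpoints $4\pm2\sqrt2$. In nonnegative curvature we show that beyond these thresholds the norms of both semigroups are exponential in the doubling dimension, with two-sided bounds independent of the space. We deduce that a Mihlin--H\"ormander multiplier theorem holds for one $p\ne2$ if and only if $\mu$ is doubling. Applications are given to log-concave measures and shrinking Ricci solitons.
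\end{abstract}

\section{Introduction}

This paper is concerned with the $L^p$ theory of the Kolmogorov operator
\[
L=\Delta+\frac{\nabla\mu}{\mu}\cdot\nabla=\Delta-\nabla\phi\cdot\nabla,\qquad d\mu=e^{-\phi}dx,
\]
and of the bi-Kolmogorov operator $A=L^2$. The latter was studied in $L^2_\mu$ by Addona, Gregorio, Rhandi and Tacelli \cite{AGRT}. Since $e^{-tA}$ is not Markovian, it does not automatically act on the other spaces $L^p_\mu$. Generation results in $L^p$ and $L^1$ are available for other fourth order operators with unbounded coefficients, with respect to the Lebesgue measure \cite{GST1,GST2}. For $A$ the question leads to a basic problem about $L$ itself: to determine the angle of analyticity $\Theta(p)$ of $e^{tL}$ on $L^p_\mu$.

Two answers to this problem are classical. Gaussian kernel bounds on a doubling space give $\Theta(p)=\pi/2$ for all $p$, and also a Mihlin--H\"ormander multiplier theorem, cf.\ \cite{Ouh,DOS}. On the other hand, for every $\mu$ one has
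\[
\Theta(p)\ge\theta_p:=\arccos\Big|1-\frac2p\Big|
\]
by results of Bakry \cite{Bak} and of Liskevich and Perelmuter \cite{LP}. Carbonaro and Dragi\v cevi\'c \cite{CD} proved the corresponding holomorphic multiplier theorem. For the Ornstein--Uhlenbeck operator these general results are optimal \cite{Epp,GMMST,CFMP}, and Hebisch, Mauceri and Meda \cite{HMM} showed that its uniform multipliers must be holomorphic. Further examples with limited analyticity have been obtained from approximate eigenfunctions or by rescaling the coefficients, see \cite{Voi,Kun,MP,Per}. In particular, Metafune and Priola \cite{MP} give conditions on an unbounded drift which exclude analyticity in $C_b(\R^N)$. Holomorphy of multipliers is regarded as typical for non-doubling weights, cf.\ \cite{Har}, but the proofs known to us depend on the particular form of the operator.

We prove that under a lower curvature bound the two classical answers are the only ones, and that volume doubling decides between them. Our only assumption is

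\smallskip
\noindent\textbf{Hypothesis} $(H)$. $(X,d,\mu)$ is an ${\rm RCD}(-K,\infty)$ space for some $K\ge0$, and every ball $B(x,r)$ has finite positive measure $V(x,r)$.

\smallskip
\noindent The reader may think throughout of a complete connected Riemannian manifold with $d\mu=e^{-\phi}d{\rm vol}$, where $(H)$ means $\Ric+D^2\phi\ge-K$. On $\R^N$ it means $D^2\phi\ge-K$. We assume no upper bound on the curvature, on the drift or on the dimension, and $\mu$ may be infinite. Set
\[
\DD(R):=\max\Big\{1,\ \sup_{x\in X,\ 0<r\le R}\log\frac{V(x,2r)}{V(x,r)}\Big\},\qquad \DD:=\sup_{R>0}\DD(R).
\]
We call $\mu$ \emph{locally doubling} if $\DD(R)<\infty$ for some $R>0$, and \emph{doubling} if $\DD<\infty$. The main result, Theorem \ref{th:main}, states that for all $1\le p<\infty$
\[
\Theta(p)=\begin{cases}\pi/2&\text{if $\mu$ is locally doubling},\\ \arccos|1-2/p|&\text{otherwise}.\end{cases}
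\]
In the first case $-A$ is a generator on every $L^p_\mu$. In the second case it is a generator for $4-2\sqrt2<p<4+2\sqrt2$, and it is not one outside the closure of this interval. We do not decide the two endpoints.

For $K=0$ the dichotomy has a quantitative form, Theorem \ref{th:quant}. While $e^{zL}$ is a contraction on $L^p_\mu$ for $|\arg z|\le\theta_p$, on every ray with $\theta_p<\theta<\pi/2$ we have
\[
c\,e^{c\DD}\le\sup_{\arg z=\theta}\|e^{zL}\|_{p\to p}\le e^{C\DD},
\]
where $c,C>0$ depend only on $p$ and $\theta$. The same bounds hold for $\sup_t\|e^{-tA}\|_{p\to p}$ outside the closed interval above. From this we obtain a converse to the multiplier theorem of \cite{DOS}. If, for a single $p\neq2$, the Riesz means of some order are uniformly bounded on $L^p_\mu$, then $\mu$ is doubling (Theorem \ref{th:mult}).

That doubling is sufficient is, apart from the form of the constants, a matter of known techniques. The new part is the lower bound. It is modelled on the line with $d\mu=e^{ay}dy$, where the heat kernel is
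\[
(4\pi z)^{-1/2}e^{-a(x+y)/2}\exp\Big(-\frac{a^2z}4-\frac{(x-y)^2}{4z}\Big).
\]
If $y-x=a\tau$, $z=\tau\zeta$ and $\ell=a^2\tau$, the last exponent equals $-\frac\ell4(\zeta+\zeta^{-1})$, and the densities at $y$ and $x$ have ratio $e^\ell$. We show that every space with a large doubling constant contains two sets which behave in this way. The diffusion must move much faster than $\sqrt t$ somewhere, and then its law moves almost along a geodesic during some time interval. On that interval a harmonic upper bound for the logarithm of a matrix element of $e^{zL}$ is almost attained at a real time. By the two-constants theorem it is almost attained at complex times too.

Some of the ideas have been used elsewhere. The time interval is chosen by the pigeonhole argument of coarse differentiation, cf.\ \cite{EFW}. The comparison of speed, volume and spectrum is a finite-time analogue of the inequalities of Kaimanovich and Ledrappier for covering manifolds \cite{Kai,Led}. Concentration of the heat kernel measure is also central in Salez's work on cutoff \cite{Sal}. Complex analysis was applied to heat kernel upper bounds by Davies \cite{Dav} and by Coulhon and Sikora \cite{CS}.

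Section \ref{sec:op} collects the properties of the two semigroups that we need. The lower estimate is proved in Section \ref{sec:low} and the upper estimate in Section \ref{sec:up}. In Section \ref{sec:main} we combine them and treat spectral multipliers. Section \ref{sec:ex} deals with operators on $\R^N$ and with examples.

\section{The Kolmogorov and bi-Kolmogorov semigroups}\label{sec:op}

Hypothesis $(H)$ is in force throughout the paper. We use it only through the following facts, for which we refer to \cite{AGS1,AGMR,AGS2}.

The space $(X,d)$ is a complete separable length space. The form $\int\nabla u\cdot\overline{\nabla v}\,d\mu$ is a Dirichlet form on $L^2_\mu$. The Leibniz and chain rules hold, and $|\nabla h|\le\Lip(h)$. We denote the generator of the form by $L$ and write
\[
H:=-L\ge0,\qquad A:=H^2,\qquad P_z:=e^{-zH}\quad(\re z>0).
\]
For $t>0$ and $x\in X$ there is a probability measure $\nu^x_t=p_t(x,\cdot)\mu$ such that $P_tf(x)=\int f\,d\nu_t^x$. The semigroup law holds pointwise on bounded Borel functions. The mean displacement $\int d(x,\cdot)\,d\nu_t^x$ is finite and tends to $0$ as $t\to0$. For bounded Lipschitz $h$,
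\begin{equation}\label{eq:lip}
\Lip(P_th)\le e^{Kt}\Lip(h).
\end{equation}
Wang's Harnack inequality \cite{Wang}, proved in this setting in \cite[Theorem 3.1]{Li}, gives for Borel $f\ge0$, $q>1$ and $x,y\in X$
\begin{equation}\label{eq:har}
(P_tf(x))^q\le P_t(f^q)(y)\,\exp\Big(\frac{q}{q-1}\,\frac{e^{2Kt}d(x,y)^2}{4t}\Big).
\end{equation}
Finally, for bounded $1$-Lipschitz $h$ and $u\ge0$,
\begin{equation}\label{eq:conc}
\nu_t^x\big(\{h\ge P_th(x)+u\}\big)\le\exp\Big(-\frac{u^2}{4e^{2Kt}t}\Big).
\end{equation}
Let us recall why. If $g\ge0$ is Lipschitz with bounded support, then by \cite[Lemma 4.5]{AGS2} and \eqref{eq:lip} the function $G(s)=P_s(e^{P_{t-s}g})(x)$ satisfies
\[
G'(s)=P_s\big(e^{P_{t-s}g}|\nabla P_{t-s}g|^2\big)(x)\le e^{2Kt}\Lip(g)^2G(s).
\]
Hence $P_te^g\le\exp(P_tg+te^{2Kt}\Lip(g)^2)$. This extends to all bounded Lipschitz $g$ by adding a constant and truncating, and Chebyshev's inequality gives \eqref{eq:conc}.

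The next lemma is Davies' exponential perturbation estimate, cf.\ \cite{Dav,CS}.

\begin{lemma}
Let $\re z>0$. For every real bounded Lipschitz function $h$ and all Borel sets $E,F$ of finite measure,
\begin{align}
\|e^hP_ze^{-h}\|_{2\to2}&\le\exp\big(\Lip(h)^2|z|^2/\re z\big),\label{eq:dav}\\
|\langle P_z1_E,1_F\rangle|&\le\sqrt{\mu(E)\mu(F)}\,\exp\Big(-\frac{d(E,F)^2}4\re\frac1z\Big).\label{eq:DG}
\end{align}
\end{lemma}
\begin{proof}
Let $\theta=\arg z$, $\beta=\Lip(h)$ and $u=P_{\rho e^{i\theta}}f$. Then
\begin{align*}
\frac12\frac d{d\rho}\|e^hu\|_2^2&=-\re e^{i\theta}\int\nabla u\cdot\nabla(e^{2h}\bar u)\,d\mu\\
&\le-\cos\theta\,\|e^h\nabla u\|_2^2+2\beta\|e^h\nabla u\|_2\|e^hu\|_2\le\frac{\beta^2}{\cos\theta}\|e^hu\|_2^2,
\end{align*}
which gives \eqref{eq:dav}. For \eqref{eq:DG} take $h=\beta\min\{d(\cdot,E),d(E,F)\}$ with $\beta=\frac12d(E,F)\re\frac1z$.
\end{proof}

For a bounded Borel function $m$ we denote by $\|m(H)\|_{p\to p}\in[0,\infty]$ the $L^p_\mu$ operator norm of $m(H)$ on $L^2_\mu\cap L^p_\mu$. Since $H$ is real and symmetric, this norm does not change if $p$ is replaced by $p'$ or $m$ by $\bar m$. We define
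\[
\Theta(p):=\sup\Big\{\theta\in[0,\pi/2):\ \sup_{|\arg z|\le\theta,\ 0<|z|\le1}\|P_z\|_{p\to p}<\infty\Big\}.
\]
By \cite{Bak,LP},
\begin{equation}\label{eq:LP}
\|P_z\|_{p\to p}\le1\qquad\text{for }|\arg z|\le\theta_p=\arccos|1-2/p|.
\end{equation}
We say that $-A$ \emph{is a generator on} $L^p_\mu$ if $(e^{-tA})$ extends from $L^2_\mu\cap L^p_\mu$ to a $C_0$-semigroup on $L^p_\mu$.

\begin{remark}\label{rem:C0}
Let $1\le p<\infty$ and $j\in\{1,2\}$. If $e^{-zH^j}$ is uniformly bounded on $L^p_\mu$ for small $z$ in a sector, or on the positive half-line, then it is strongly continuous there. Indeed, $\|e^{-zH^j}g-g\|_p\le C|z|\,\|H^jg\|_p$ for $g$ in the dense subspace $(1+H)^{-2}(L^2_\mu\cap L^p_\mu)$. Holomorphy in the open sector follows from local boundedness and holomorphy on $L^2_\mu$. In particular $\Theta(p)$ is the angle of analyticity of $(P_t)$ on $L^p_\mu$.
\end{remark}

The two semigroups are related as follows.

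\begin{proposition}\label{pr:square}
Let $1\le p<\infty$.
\begin{enumerate}[(i)]
\item If $|1-2/p|<1/\sqrt2$, that is $4-2\sqrt2<p<4+2\sqrt2$, then $\sup_{t>0}\|e^{-tA}\|_{p\to p}<\infty$.
\item Assume that $\|e^{-tA}\|_{p\to p}\le Me^{\omega t}$ for $t>0$, with $M\ge1$ and $\omega\ge0$, and let $0\le\theta<\pi/4$. Then $\|P_z\|_{p\to p}\le C(\theta)M$ whenever $|\arg z|\le\theta$ and $\omega|z|^2\le1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma(\psi,\rho)$ be the boundary of $\{|\arg\lambda|<\psi\}\cup\{|\lambda|<\rho\}$.

$(i)$ Choose $\psi$ with $\pi/2-\theta_p<\psi<\pi/4$. By \eqref{eq:LP} we have $\|(\lambda-H)^{-1}\|_{p\to p}\le C/|\lambda|$ for $|\arg\lambda|\ge\psi$. Integrate $e^{-t\lambda^2}(\lambda-H)^{-1}$ over $\Gamma(\psi,t^{-1/2})$.

$(ii)$ Fix $\psi\in(\pi/4,\pi/2-\theta)$ and put $\kappa=|\cos2\psi|$. Let $\psi\le|\arg\lambda|\le\pi-\psi$ and $\kappa|\lambda|^2\ge2\omega$. Then $\re\lambda^2\le-\kappa|\lambda|^2$, so
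\[
|\lambda|^2\|(\lambda^2-A)^{-1}\|_{p\to p}+\|A(\lambda^2-A)^{-1}\|_{p\to p}\le CM.
\]
We use the identities
\[
(\lambda-H)^{-1}=(\lambda+H)(\lambda^2-A)^{-1},\qquad H=(|\lambda|+H)^{-1}A+|\lambda|H(|\lambda|+H)^{-1},
\]
the second on $D(A)$. Since $\||\lambda|(|\lambda|+H)^{-1}\|_{p\to p}\le1$, they give $\|(\lambda-H)^{-1}\|_{p\to p}\le CM/|\lambda|$. For $|\arg\lambda|\ge\pi-\psi$ the same bound holds because $P_t$ is contractive. Now integrate $e^{-z\lambda}(\lambda-H)^{-1}$ over $\Gamma(\psi,\sqrt{2/\kappa}\,|z|^{-1})$.
\end{proof}

\section{Lower estimates for complex times}\label{sec:low}

In this section $T\in(0,\infty)$ satisfies $KT\le1$. No constant depends on the space, on $K$ or on $T$. We measure the speed of the diffusion by
\[
S(T):=\max\Big\{1,\ \sup_{x\in X,\ 0<t\le T}\frac1{\sqrt t}\int d(x,\cdot)\,d\nu_t^x\Big\}\in[1,\infty].
\]

\begin{lemma}\label{le:SD}
If $S(T)<\infty$, then $\DD(\sqrt T)\le61\,S(T)^2$.
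\end{lemma}
\begin{proof}
Let $S=S(T)$, $r\le\sqrt T$, $t=r^2/(4S^2)$ and $B=B(x,r)$. Markov's inequality gives $P_t1_B(x)\ge1/2$. By \eqref{eq:har} with $q=2$ we have $P_t1_B\ge\frac14\exp(-8e^2S^2)$ on $B(x,2r)$. Integrating, we obtain $V(x,2r)\le4\exp(8e^2S^2)V(x,r)$.
\end{proof}

\subsection{Displacement and volume}

Fix $x\in X$ and write $\nu_s=\nu_s^x$ and $\nu_0=\delta_x$. For times in $[0,T]$ put
\[
w(a,b):=\sup\Big\{\int h\,d\nu_b-\int h\,d\nu_a:\ h\text{ bounded and $1$-Lipschitz}\Big\}.
\]
This is a pseudometric, and $w(0,t)=\int d(x,\cdot)\,d\nu_t\to0$ as $t\to0$. For $s>0$ put
\[
v(s):=\inf\{\mu(E):\ \nu_s(E)\ge1/2\}.
\]
We have $0<v(s)<\infty$, because $\nu_s\ll\mu$ and balls have finite measure. For $s\le T$ and bounded $1$-Lipschitz $h$, estimate \eqref{eq:conc} gives
\begin{equation}\label{eq:c30}
\nu_s\Big(\Big\{\pm\Big(h-\int h\,d\nu_s\Big)\ge u\Big\}\Big)\le e^{-u^2/(30s)}.
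\end{equation}
Moreover $\nu_b(E)=\int P_{b-a}1_E\,d\nu_a$ for $a<b$, so that for $\eta>0$
\begin{equation}\label{eq:back}
\nu_a(\{P_{b-a}1_E\ge\eta\})\ge\nu_b(E)-\eta.
\end{equation}

We first bound the growth of volume by the displacement.

\begin{lemma}\label{le:vol}
Let $0<a<b<s\le T$, $q>1$ and $\nu_b(E)\ge1/8$. Then
\[
\log\frac{v(s)}{\mu(E)}\le q\log16+\frac q{q-1}\,\frac{e^{2K(b-a)}\big(w(a,s)+15\sqrt s\big)^2}{4(b-a)}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:back} the set $G=\{P_{b-a}1_E\ge1/16\}$ satisfies $\nu_a(G)\ge1/16$. Let $R=w(a,s)+15\sqrt s$ and $h=\min\{d(\cdot,G),R\}$. Since $h=0$ on $G$, \eqref{eq:c30} yields
\[
\int h\,d\nu_a\le\sqrt{30a\log16}\le10\sqrt s.
\]
Hence $\int h\,d\nu_s\le R-5\sqrt s$. By \eqref{eq:c30} again, the set $G'=\{d(\cdot,G)<R\}$ has $\nu_s(G')\ge1-e^{-5/6}>1/2$, so $\mu(G')\ge v(s)$. On $G'$, \eqref{eq:har} gives
\[
P_{b-a}1_E\ge16^{-q}\exp\Big(-\frac q{q-1}\frac{e^{2K(b-a)}R^2}{4(b-a)}\Big).
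\]
Integrate this over $G'$ and use $\int P_{b-a}1_E\,d\mu=\mu(E)$.
\end{proof}

Conversely, displacement forces the volume to grow. Together the two facts bound the energy of the curve $s\mapsto\nu_s$.

\begin{lemma}\label{le:energy}
Assume that $0<2t\le T$ and $w(t/2,t)\le w(t,2t)$, and put $\Lambda=w(t,2t)^2/t$. Let $n\ge1$, $\tau=t/n$ and $t_i=t+i\tau$. Then
\[
\sum_{i=1}^n\frac{w(t_{i-1},t_i)^2}\tau\le C_0\Lambda+C(n),
\]
where $C_0$ is an absolute constant and $C(n)$ depends only on $n$.
\end{lemma}
\begin{proof}
Put $w_i=w(t_{i-1},t_i)$, $\eta=1/(8n)$ and $u=\sqrt{60t\log(1/\eta)}$. Choose bounded $1$-Lipschitz functions $h_i$ with $\int h_i\,d\nu_{t_i}-\int h_i\,d\nu_{t_{i-1}}\ge w_i-\sqrt t$, and set
\[
U_i^+=\Big\{h_i>\int h_i\,d\nu_{t_i}-u\Big\},\qquad U_i^-=\Big\{h_i<\int h_i\,d\nu_{t_{i-1}}+u\Big\}.
\]
By \eqref{eq:c30}, both $\nu_{t_i}(U_i^+)$ and $\nu_{t_{i-1}}(U_i^-)$ are at least $1-\eta$. The distance $d_i$ between these sets satisfies $w_i\le d_i+\sqrt t+2u$.

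Choose $E_n$ with $\nu_{2t}(E_n)\ge1/2$ and $\mu(E_n)\le2v(2t)$. Define backwards
\[
E_{i-1}=U_i^-\cap\{P_\tau1_{E_i\cap U_i^+}\ge\eta\}.
\]
By \eqref{eq:back} we have $\nu_{t_{i-1}}(E_{i-1})\ge\nu_{t_i}(E_i)-3\eta$. So all these sets have positive measure and $\nu_t(E_0)\ge1/8$. They have finite measure, since $\eta\mu(E_{i-1})\le\mu(E_i)$. By \eqref{eq:DG},
\[
\eta\,\mu(E_{i-1})\le\langle P_\tau1_{E_i\cap U_i^+},1_{E_{i-1}}\rangle\le e^{-d_i^2/(4\tau)}\sqrt{\mu(E_i)\mu(E_{i-1})}.
\]
Taking logarithms and summing, we find
\[
\sum_{i=1}^n\frac{d_i^2}{2\tau}\le\log\frac{2v(2t)}{\mu(E_0)}+2n\log\frac1\eta.
\]
Apply Lemma \ref{le:vol} at the times $t/2,t,2t$ with $q=2$. As $w(t/2,2t)\le2\sqrt{\Lambda t}$, the first term on the right is at most an absolute multiple of $\Lambda+1$. The assertion follows, because $(\sqrt t+2u)^2/\tau$ depends only on $n$.
\end{proof}

Next we find a time interval on which the curve is almost straight and is run at almost constant speed.

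\begin{lemma}\label{le:straight}
For every integer $k\ge2$ and every $\delta\in(0,1)$ there are $\sigma_0,c>0$ with the following property. Assume that $w(0,t_0)\ge\sigma\sqrt{t_0}$ for some $t_0\in(0,T]$ and $\sigma\ge\sigma_0$. Then there are $r,\tau>0$ and times $s_j=s_0+j\tau\in(0,T]$, $0\le j\le k$, such that
\[
k\tau\le\delta T,\qquad r^2\ge c\sigma^2s_k,\qquad w(s_0,s_k)=kr,\qquad w(s_{j-1},s_j)\le\Big(1+\frac\delta k\Big)r\quad(1\le j\le k).
\]
\end{lemma}
\begin{proof}
We have $w(0,t_0)\le\sum_{j\ge1}w(2^{-j}t_0,2^{1-j}t_0)$ and $\sum_{j\ge1}2^{-j/2}<3$. So some $t\le t_0/2$ satisfies $w(t,2t)\ge\sigma\sqrt t/3$. If $w(t/2,t)>w(t,2t)$, we replace $t$ by $t/2$, which preserves this inequality. The process stops, because $w(t,2t)\to0$ as $t\to0$. Thus Lemma \ref{le:energy} applies to some $t$ with $\Lambda\ge\sigma^2/9$.

For $I=[a,b]$ let $e(I)=w(a,b)^2/(b-a)$. Let $e^*(I)$ be the sum of $e$ over the $k$ equal subintervals of $I$. The triangle and Cauchy--Schwarz inequalities give $e(I)\le e^*(I)$. Divide $[t,2t]$ into $k^m$ equal intervals, which we call of level $m$, and let $\EE_m$ be the sum of $e$ over them. Then $\Lambda=\EE_0\le\EE_1\le\cdots$.

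Put $\gamma=\delta^2/(2k^3)$. Fix integers $m_1<m_2$ with $k^{-m_1}\le\delta$ and $(m_2-m_1)\gamma\ge C_0+1$, and choose $\sigma_0$ with $\sigma_0^2/9\ge C(k^{m_2})$. By Lemma \ref{le:energy} we have $\EE_{m_2}\le(C_0+1)\Lambda$. Hence $\EE_{m+1}-\EE_m\le\gamma\Lambda$ for some $m$ with $m_1\le m<m_2$. There is an interval $I$ of level $m$ such that
\begin{equation}\label{eq:I}
e(I)\ge\frac{\Lambda}{2k^m}+\frac{e^*(I)-e(I)}{2\gamma},
\end{equation}
since otherwise summation would give $\EE_m<\Lambda$.

Write $I=[s_0,s_k]$, $\tau=tk^{-m-1}$, $r=w(s_0,s_k)/k$ and $w_j=w(s_{j-1},s_j)$. Then $k\tau\le\delta T$, $\tau e(I)=kr^2$ and $\sum_jw_j\ge kr$. By \eqref{eq:I},
\[
\sum_{j=1}^k(w_j-r)^2\le\sum_{j=1}^kw_j^2-kr^2=\tau\big(e^*(I)-e(I)\big)\le2\gamma kr^2=\frac{\delta^2r^2}{k^2}.
\]
Finally \eqref{eq:I} and $s_k\le2t$ give $r^2\ge\Lambda t/(2k^{2m+2})\ge\sigma^2s_k/(36k^{2m_2})$.
\end{proof}

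\subsection{Growth beyond the angle \texorpdfstring{$\theta_p$}{theta p}}

We now construct the two sets described in the Introduction. Let
\[
\Omega:=\{\zeta\in\mathbb C:\ \re\zeta>0,\ 1/2<|\zeta|<2\}.
\]

\begin{proposition}\label{pr:sets}
For every $\varepsilon>0$ there are $\sigma_0\ge1$ and $c>0$ with the following property. If $S(T)>\sigma\ge\sigma_0$, then there are $\tau\in(0,T/2]$, $\ell\ge c\sigma^2$ and Borel sets $E,F$ of finite positive measure such that the function
\[
\Phi(\zeta):=\frac{\langle P_{\tau\zeta}1_E,1_F\rangle}{\sqrt{\mu(E)\mu(F)}}
\]
satisfies
\begin{enumerate}[(i)]
\item $\log|\Phi(\zeta)|\le-\frac\ell4\re(\zeta+\zeta^{-1})+\varepsilon\ell$ for $\zeta\in\Omega$;
\item $\log\Phi(1)\ge-\frac\ell2-\varepsilon\ell$;
\item $\log\big(\mu(F)/\mu(E)\big)\ge(1-\varepsilon)\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\delta\in(0,1/100)$ and let $k\ge1+1/\delta$ be an integer. Choose $x$ and $t_0\le T$ with $w(0,t_0)\ge\sigma\sqrt{t_0}$, apply Lemma \ref{le:straight}, and put $\ell=r^2/\tau\ge c\sigma^2$. Notice that $\tau\le T/2$ and $Kk\tau\le\delta$. Below, $C$ denotes absolute constants. We increase $\sigma_0=\sigma_0(k,\delta)$ whenever needed, which makes $\ell$ and $r/\sqrt{s_k}$ as large as we wish.

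\emph{Step 1: the sets.} Choose a bounded $1$-Lipschitz function $h$ whose means $m_j=\int h\,d\nu_{s_j}$ satisfy $m_k-m_0\ge(k-\delta)r$ and $m_1=0$. Every increment $m_j-m_{j-1}$ is at most $(1+\delta/k)r$. Hence
\[
m_2\ge(1-2\delta)r,\qquad m_k\ge(k-1-2\delta)r.
\]
The function $g=P_{(k-1)\tau}h$ is $2$-Lipschitz by \eqref{eq:lip}, and $\int g\,d\nu_{s_1}=m_k$. By \eqref{eq:c30}, the sets
\[
U=\{h<\delta r\}\cap\{g>(k-1-3\delta)r\},\qquad U'=\{h>(1-3\delta)r\}
\]
satisfy $\nu_{s_1}(U)\ge7/8$ and $\nu_{s_2}(U')\ge7/8$. Take $F_0$ with $\nu_{s_2}(F_0)\ge1/2$ and $\mu(F_0)\le2v(s_2)$, and define
\[
F=F_0\cap U',\qquad E=U\cap\{P_\tau1_F\ge1/8\}.
\]
Then $\nu_{s_2}(F)\ge3/8$, and \eqref{eq:back} gives $\nu_{s_1}(E)\ge1/8$. Also $\mu(E)\le8\mu(F)<\infty$ and $d(E,F)\ge(1-4\delta)r$.

\emph{Step 2: the value at $\zeta=1$.} Let $\ell'=\log(\mu(F)/\mu(E))$. Lemma \ref{le:vol} at the times $s_0,s_1,s_2$, with $q=1/\delta$, gives
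\[
\ell'\le\log2+\frac{\log16}\delta+\frac{e^{2\delta}\big(2(1+\delta)r+15\sqrt{s_2}\big)^2}{4(1-\delta)\tau}\le(1+C\delta)\ell.
\]
Since $\langle P_\tau1_E,1_F\rangle\ge\mu(E)/8$, we obtain
\begin{equation}\label{eq:real}
\log\Phi(1)\ge-\frac{\ell'}2-\log8\ge-\frac\ell2-C\delta\ell.
\end{equation}

\emph{Step 3: decay in $L^2_\mu$.} Put $\lambda=(1-10\delta)\ell/4$ and $b=(k-1)/2\ge1/(2\delta)$. Let $y\in E$. The mean of $h$ under $\nu^y_{(k-1)\tau}$ is $g(y)>(k-1-3\delta)r$, whereas $h<\delta r$ on $E$. So \eqref{eq:conc}, applied to $-h$, gives
\[
P_{(k-1)\tau}1_E(y)\le\exp\Big(-\frac{(1-4\delta)^2(k-1)^2r^2}{4e^{2\delta}(k-1)\tau}\Big)\le e^{-\lambda(k-1)}.
\]
Integration over $E$ yields $\|P_{b\tau}1_E\|_2\le e^{-\lambda b}\|1_E\|_2$. By the spectral theorem, $\|P_{\tau\zeta}1_E\|_2$ depends only on $\re\zeta$ and is a log-convex function of it. Therefore
\begin{equation}\label{eq:gap}
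|\Phi(\zeta)|\le e^{-\lambda\re\zeta}\qquad\text{for }0<\re\zeta\le b.
\end{equation}

\emph{Step 4: the harmonic majorant.} By \eqref{eq:DG} we also have $|\Phi(\zeta)|\le e^{-\lambda\re(1/\zeta)}$. Together with \eqref{eq:gap}, this shows that the holomorphic function $\Psi(\zeta)=e^{\lambda(\zeta+1/\zeta)}\Phi(\zeta)$ satisfies
\[
|\Psi(\zeta)|\le\exp\big(\lambda\min\{\re\zeta,\re\zeta^{-1}\}\big),\qquad0<\re\zeta\le b.
\]
Thus $\Psi$ is bounded in this strip, and $|\Psi|\le e^{\lambda/b}$ both for $\re\zeta\le1/b$ and for $\re\zeta=b$. By the three lines theorem, $|\Psi|\le e^{\lambda/b}\le e^{\delta\ell}$ in the whole strip, which contains $\Omega$. Since $|\zeta+\zeta^{-1}|\le5/2$ in $\Omega$, we get
\begin{equation}\label{eq:maj}
\log|\Phi(\zeta)|\le-\frac\ell4\re(\zeta+\zeta^{-1})+C\delta\ell,\qquad\zeta\in\Omega.
\end{equation}
Comparing \eqref{eq:maj} at $\zeta=1$ with the first inequality in \eqref{eq:real}, we find $\ell'\ge(1-C\delta)\ell$. It remains to choose $\delta$ with $C\delta\le\varepsilon$.
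\end{proof}

The following estimate is the core of the paper.

\begin{theorem}\label{th:low}
Let $p\in[1,\infty)\setminus\{2\}$ and $\theta_p<\theta<\pi/2$. There is $c>0$, depending only on $p$ and $\theta$, such that whenever $KT\le1$,
\[
M:=\sup\big\{\|P_z\|_{p\to p}:\ \arg z=\theta,\ 0<|z|\le T\big\}\ \ge\ c\,e^{c\,S(T)^2}.
\]
In particular $M=\infty$ if $S(T)=\infty$.
\end{theorem}
\begin{proof}
By duality we may assume $p<2$. Then $\alpha:=2/p-1>\cos\theta$, and we can fix $\rho_0\in(1,2)$ with
\[
\beta:=\alpha-\tfrac12(\rho_0+\rho_0^{-1})\cos\theta>0.
\]
Consider the segment $J=\{\rho e^{i\theta}:1\le\rho\le\rho_0\}\subset\Omega$. Let $\omega>0$ be its harmonic measure in $\Omega\setminus J$, seen from the point $1$. Choose $\varepsilon>0$ with $\varepsilon/2+2\varepsilon/\omega\le\beta/4$. All these numbers depend only on $p$ and $\theta$. Let $\sigma_0$ be given by Proposition \ref{pr:sets}.

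Assume first that $S(T)>\sigma\ge\sigma_0$, and take $\tau,\ell,E,F$ as in that proposition. The function
\[
u(\zeta)=\log|\Phi(\zeta)|+\frac\ell4\re(\zeta+\zeta^{-1})-\varepsilon\ell
\]
is subharmonic and nonpositive in $\Omega$, and $u(1)\ge-2\varepsilon\ell$. The two-constants theorem gives $u(1)\le\omega\max_Ju$. Hence there is $\zeta\in J$ such that
\[
\log|\Phi(\zeta)|\ge-\frac\ell4(\rho_0+\rho_0^{-1})\cos\theta-\frac{2\varepsilon\ell}\omega.
\]
By H\"older's inequality,
\[
\|P_{\tau\zeta}\|_{p\to p}\ge\frac{|\langle P_{\tau\zeta}1_E,1_F\rangle|}{\mu(E)^{1/p}\mu(F)^{1-1/p}}=|\Phi(\zeta)|\Big(\frac{\mu(F)}{\mu(E)}\Big)^{\alpha/2}.
\]
Since $|\tau\zeta|\le T$, Proposition \ref{pr:sets}$(iii)$ now gives
\[
\log M\ge\Big(\frac\beta2-\frac\varepsilon2-\frac{2\varepsilon}\omega\Big)\ell\ge\frac{\beta\ell}4\ge c'\sigma^2,
\]
with $c'=c'(p,\theta)>0$. Let $\sigma\uparrow S(T)$.

If instead $S(T)\le\sigma_0$, it suffices to observe that $M\ge1$. This follows from Fatou's lemma and strong continuity on $L^2_\mu$.
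\end{proof}

\section{Upper estimates for doubling measures}\label{sec:up}

The methods of this section are standard. We give the proofs because we need the exponents to be linear in the doubling dimension.

\begin{lemma}\label{le:growth}
If $\DD(R)\le D<\infty$, then $V(x,\rho)\le e^{4D\rho/R}V(x,R)$ for all $x\in X$ and $\rho>0$.
\end{lemma}
\begin{proof}
Let $\rho\ge R$ and let $\{y_i\}$ be a maximal subset of $B(x,\rho-R/2)$ with mutual distances at least $R$. The balls $B(y_i,R/2)$ are disjoint and lie in $B(x,\rho)$. Since $X$ is a length space, the balls $B(y_i,2R)$ cover $B(x,\rho+R/2)$. Thus $V(x,\rho+R/2)\le e^{2D}V(x,\rho)$, and we iterate.
\end{proof}

For the rest of the section we assume that
\begin{equation}\label{eq:ass}
\DD(R)\le D<\infty,\qquad KR^2\le D.
\end{equation}
Multiplying the distance by $a>0$ replaces $R,H,K$ by $aR,a^{-2}H,a^{-2}K$ and preserves \eqref{eq:ass}. In the proofs we may therefore assume $R=D$. With this normalisation $KD\le1$, and for $d_x=d(x,\cdot)$ Lemma \ref{le:growth} gives
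\begin{equation}\label{eq:int}
\|e^{-3d_x}\|_2^2=6\int_0^\infty e^{-6\rho}V(x,\rho)\,d\rho\le3V(x,D).
\end{equation}
The next lemma derives a weighted kernel bound from \eqref{eq:har}, in the manner of \cite{Tam} and the works quoted there.

\begin{lemma}\label{le:kernel}
Assume \eqref{eq:ass} and let $t=R^2/D$. There is an absolute constant $C$ such that
\[
\|e^{\beta d_x}p_t(x,\cdot)\|_2^2\le\frac{e^{C\beta^2t}}{V(x,R)}\qquad\text{for all }x\in X,\ \beta\ge\frac{3D}R.
\]
\end{lemma}
\begin{proof}
We may assume $R=t=D$ and $\beta\ge3$. Put $B=B(x,D)$ and $V=\mu(B)$. Averaging \eqref{eq:har} over $y\in B$, we obtain for $f\ge0$ and $q\in\{3/2,2\}$
\[
(P_tf(x))^q\le\frac{e^{CD}}V\int f^q\,P_t1_B\,d\mu.
\]
For $q=3/2$, since $P_t1_B\le1$, duality gives $\int p_t(x,\cdot)^3d\mu\le e^{CD}V^{-2}$. For $q=2$ and $f=e^{4\beta d_x}$ we get
\[
\big(P_te^{4\beta d_x}(x)\big)^2\le\frac{e^{CD}}V\,\|e^{-3d_x}\|_2\,\|e^{(8\beta+3)d_x}P_t1_B\|_2\le e^{C\beta^2D}.
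\]
Here we used \eqref{eq:int}, and \eqref{eq:dav} with truncated weights. We conclude by the inequality
\[
\int p_t(x,\cdot)^2e^{2\beta d_x}d\mu\le\Big(\int p_t(x,\cdot)^3d\mu\Big)^{1/2}\big(P_te^{4\beta d_x}(x)\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:up}
Assume \eqref{eq:ass} and let $0\le\theta<\pi/2$. There is $C$, depending only on $\theta$, such that for $1\le p\le\infty$ and $|\arg z|\le\theta$,
\[
\|P_z\|_{p\to p}\le e^{CD}\quad\text{if }|z|\le\frac{R^2}D,\qquad\quad\|e^{-zA}\|_{p\to p}\le e^{CD}\quad\text{if }|z|\le\frac{R^4}{D^3}.
\]
\end{theorem}
\begin{proof}
We must estimate $e^{-zH^j}$ for $j=1,2$. Condition \eqref{eq:ass} is preserved when $R$ decreases. After decreasing $R$ and rescaling, we may thus assume that $R=D$ and $z=D\zeta$ with $|\zeta|=2/\cos\theta$. Then $\re\zeta\ge2$ and
\[
e^{-zH^j}=P_D\,m(H),\qquad m(\lambda)=\exp\big(D(\lambda-\zeta\lambda^j)\big).
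\]
Fix $\psi=\psi(\theta)>0$ so small that $\re((\zeta-1)e^{\pm i\psi})\ge1/2$ and $\re(\zeta e^{\pm2i\psi})\ge1$. Put $b=9/\sin^2\psi$.

Let $h=-3\min\{d_x,n\}$. By \eqref{eq:dav} we have $\|e^hP_\xi e^{-h}\|_{2\to2}\le e^{b\re\xi}$ on the rays $\arg\xi=\pm(\pi/2-\psi)$. Taking Laplace transforms along these rays, we obtain
\[
\|e^h(\lambda-H)^{-1}e^{-h}\|_{2\to2}\le\frac1{\sin\psi}\qquad\text{for }\lambda=-b-1+\rho e^{\pm i\psi},\ \rho\ge0.
\]
On this contour $|m(\lambda)|\le e^{D(C-\rho/2)}$, by the choice of $\psi$. So Cauchy's formula gives $\|e^hm(H)e^{-h}\|_{2\to2}\le e^{CD}$. Letting $n\to\infty$, we get $\|e^{-3d_x}m(H)f\|_2\le e^{CD}\|e^{-3d_x}f\|_2$. For $f\in L^2_\mu\cap L^\infty_\mu$, Lemma \ref{le:kernel} and \eqref{eq:int} now yield
\[
|P_Dm(H)f(x)|\le\|e^{3d_x}p_D(x,\cdot)\|_2\,\|e^{-3d_x}m(H)f\|_2\le e^{CD}\|f\|_\infty.
\]
This is the case $p=\infty$. The other cases follow by duality and interpolation.
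\end{proof}

\section{Characterization of generation in \texorpdfstring{$L^p_\mu$}{Lp}}\label{sec:main}

We are ready to prove the dichotomy.

\begin{theorem}\label{th:main}
Assume Hypothesis $(H)$.
\begin{enumerate}[(i)]
\item If $\mu$ is locally doubling, then $L$ and $-L^2$ generate analytic $C_0$-semigroups of angle $\pi/2$ on $L^p_\mu$ for every $p\in[1,\infty)$.
\item If $\mu$ is not locally doubling, then
\[
\Theta(p)=\arccos|1-2/p|\qquad\text{for every }p\in[1,\infty).
\]
Moreover $-L^2$ is a generator on $L^p_\mu$ for $p\in(4-2\sqrt2,\,4+2\sqrt2)$, and it is not a generator for $p\notin[4-2\sqrt2,\,4+2\sqrt2]$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$ Condition \eqref{eq:ass} holds for small $R$ with $D=\DD(R)$. Apply Theorem \ref{th:up} and Remark \ref{rem:C0}.

$(ii)$ Fix $T\in(0,1]$ with $KT\le1$. By Lemma \ref{le:SD} we have $S(T)=\infty$. Theorem \ref{th:low} then gives $\Theta(p)\le\theta_p$ for $p\ne2$, and \eqref{eq:LP} gives the opposite inequality. The case $p=2$ is trivial.

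Generation in the open interval follows from Proposition \ref{pr:square}$(i)$ and Remark \ref{rem:C0}. Conversely, if $-A$ is a generator on $L^p_\mu$, then Proposition \ref{pr:square}$(ii)$ gives $\theta_p=\Theta(p)\ge\pi/4$. This means that $4-2\sqrt2\le p\le4+2\sqrt2$.
\end{proof}

In nonnegative curvature the estimates hold at all scales. In the next statement $\DD=\infty$ is allowed.

\begin{theorem}\label{th:quant}
Assume Hypothesis $(H)$ with $K=0$, and let $p\in[1,\infty)\setminus\{2\}$.
\begin{enumerate}[(i)]
\item If $\theta_p<\theta<\pi/2$, then, with $c,C>0$ depending only on $p$ and $\theta$,
\[
c\,e^{c\DD}\le\sup_{\arg z=\theta}\|e^{zL}\|_{p\to p}\le e^{C\DD}.
\]
\item If $p\notin[4-2\sqrt2,\,4+2\sqrt2]$, then, with $c,C>0$ depending only on $p$,
\[
c\,e^{c\DD}\le\sup_{t>0}\|e^{-tL^2}\|_{p\to p}\le e^{C\DD}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For the upper bounds we may assume $\DD<\infty$, and we apply Theorem \ref{th:up} with $D=\DD$ and $R\to\infty$. For the lower bound in $(i)$, combine Theorem \ref{th:low} with Lemma \ref{le:SD} and let $T\to\infty$. In $(ii)$ we have $\theta_p<\pi/4$. We fix $\theta\in(\theta_p,\pi/4)$ and use $(i)$ together with Proposition \ref{pr:square}$(ii)$ for $\omega=0$.
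\end{proof}

\subsection{Spectral multipliers}

Let $\psi_p:=\pi/2-\theta_p=\arcsin|1-2/p|$ and $\Sigma_\psi:=\{\lambda\ne0:|\arg\lambda|<\psi\}$. Following \cite{HMM}, we call a bounded continuous function $m$ on $[0,\infty)$ a \emph{uniform $L^p$ multiplier} if $\sup_{t>0}\|m(tH)\|_{p\to p}<\infty$. For the Gaussian measure the next result is due to Hebisch, Mauceri and Meda \cite{HMM}.

\begin{proposition}\label{pr:hol}
Assume that $K=0$ and that $\mu$ is not doubling. Let $p\in(1,\infty)\setminus\{2\}$. Then every uniform $L^p$ multiplier extends from $(0,\infty)$ to a bounded holomorphic function on $\Sigma_{\psi_p}$.
\end{proposition}
\begin{proof}
Write $\psi=\psi_p$, and let $-H_p$ be the generator of $(P_t)$ on $L^p_\mu$. By \eqref{eq:LP}, the operator $H_p$ is sectorial of angle at most $\psi$. We claim that there are $t_n>0$ and $f_n\in D(H_p)$ with
\begin{equation}\label{eq:quasi}
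\|f_n\|_p=1,\qquad\|(t_nH_p-e^{i\psi})f_n\|_p\to0.
\end{equation}
Otherwise there is $\eta\in(0,\psi)$ such that $\|(\lambda-H_p)f\|_p\ge\eta|\lambda|\|f\|_p$ for $\arg\lambda=\psi$ and all $f\in D(H_p)$. The same inequality, with $\eta/2$, then holds for $|\arg\lambda-\psi|\le\eta/2$. This region is connected and meets the resolvent set, and the resolvent cannot blow up in it. So it lies in the resolvent set, and the same is true of its complex conjugate. Thus $H_p$ is sectorial of angle smaller than $\psi$, and $P_z$ is bounded on a ray with $\theta>\theta_p$. This contradicts Theorem \ref{th:quant}$(i)$.

Let $m$ be a uniform multiplier with bound $M$. For $\varepsilon>0$ define
\[
m_\varepsilon(\lambda)=\frac1{\sqrt{\pi\varepsilon}}\int_\R e^{-(s-\log\lambda)^2/\varepsilon}\,m(e^s)\,ds,\qquad m_\varepsilon(0)=m(0).
\]
This function is bounded and holomorphic on $\Sigma_\pi$. On $[0,\infty)$ it is an average of dilates of $m$, so $\|m_\varepsilon(tH)\|_{p\to p}\le M$ for all $t>0$. For $j\ge2$ put
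\[
g(\lambda)=m_\varepsilon(\lambda)\Big(\frac j{j+\lambda}-\frac1{1+j\lambda}\Big).
\]
Then $\|g(tH)\|_{p\to p}\le2M$, and $g$ decays like a power at $0$ and at $\infty$. So $g(tH)$ is given by the Cauchy integral over the imaginary axis, which converges absolutely both on $L^2_\mu$ and on $L^p_\mu$.

Let $a>0$, $\xi=ae^{i\psi}$ and $B_n=at_nH_p$. For imaginary $\lambda\ne0$ we have
\[
\big\|(\lambda-B_n)^{-1}f_n-(\lambda-\xi)^{-1}f_n\big\|_p=\frac{\|(\lambda-B_n)^{-1}(B_n-\xi)f_n\|_p}{|\lambda-\xi|}\le\frac C{|\lambda|}\|(t_nH_p-e^{i\psi})f_n\|_p.
\]
By \eqref{eq:quasi} it follows that $\|g(B_n)f_n-g(\xi)f_n\|_p\to0$, whence $|g(\xi)|\le2M$. The functions $\bar f_n$ give the same bound at $\bar\xi$. Letting $j\to\infty$, we find $|m_\varepsilon|\le2M$ on both rays $\arg\lambda=\pm\psi$. By the Phragm\'en--Lindel\"of principle this bound holds in $\Sigma_\psi$. Since $m_\varepsilon\to m$ on $(0,\infty)$ as $\varepsilon\to0$, Montel's theorem concludes the proof.
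\end{proof}

\begin{theorem}\label{th:mult}
Assume Hypothesis $(H)$ with $K=0$, and fix $p\in(1,\infty)\setminus\{2\}$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\mu$ is doubling.
\item There is $n\in\mathbb N$ such that, for all $q\in(1,\infty)$ and all bounded $m$ on $[0,\infty)$ of class $C^n$ on $(0,\infty)$,
\[
\|m(H)\|_{q\to q}\le C_q\Big(|m(0)|+\max_{0\le j\le n}\sup_{\lambda>0}|\lambda^jm^{(j)}(\lambda)|\Big).
\]
\item For some $\delta>0$ the Riesz means $(1-tH)_+^\delta$, $t>0$, are uniformly bounded on $L^p_\mu$.
\item Some uniform $L^p$ multiplier has no bounded holomorphic extension to $\Sigma_{\psi_p}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume $(i)$. Apply Lemma \ref{le:kernel} with $D=\DD$ and $R=\sqrt{Dt}\ge\sqrt t$. The semigroup law and the Cauchy--Schwarz inequality give, for almost all $x,y$ and all $\beta\ge3\sqrt{D/t}$,
\[
p_{2t}(x,y)\le\frac{e^{C\beta^2t-\beta d(x,y)}}{\sqrt{V(x,\sqrt t)\,V(y,\sqrt t)}}.
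\]
Choosing $\beta=\max\{3\sqrt{D/t},\,d(x,y)/(2Ct)\}$ and using doubling, we obtain
\[
p_t(x,y)\le\frac{C'}{V(y,\sqrt t)}\,e^{-c'd(x,y)^2/t},\qquad t>0.
\]
By \cite[Theorem 3.1]{DOS}, assertion $(ii)$ holds for every nonnegative self-adjoint operator on a doubling space whose heat kernel satisfies such a bound.

Assertion $(ii)$ gives $(iii)$ for $\delta>n$. Assertion $(iii)$ gives $(iv)$, because $(1-\lambda)^\delta_+$ is nonzero and vanishes on a half-line. Finally, $(iv)$ implies $(i)$ by Proposition \ref{pr:hol}.
\end{proof}

\begin{remark}
By \cite{CD}, the operator $H$ always has a bounded holomorphic functional calculus on $L^p_\mu$ in every sector of angle larger than $\psi_p$. So for $K=0$ the angle of this calculus is $0$ if $\mu$ is doubling, and it is exactly $\arcsin|1-2/p|$ otherwise.

Theorem \ref{th:mult} is false for every $K>0$. The distinguished Laplacian of the $ax+b$ group is a Kolmogorov operator on the hyperbolic plane whose potential is a multiple of a Busemann function. After scaling it satisfies $(H)$ with any given $K>0$. Its measure grows exponentially, and yet $(ii)$ holds by a theorem of Hebisch and Steger \cite{HS}.
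\end{remark}

\section{Operators on \texorpdfstring{$\R^N$}{RN} and examples}\label{sec:ex}

We return to $L=\Delta-\nabla\phi\cdot\nabla$ on $\R^N$, with $d\mu=e^{-\phi}dx$. Here the two cases are distinguished by the size of the drift.

\begin{theorem}\label{th:RN}
Let $\phi\in C^2(\R^N)$ satisfy $D^2\phi\ge-K$. If $\nabla\phi$ is bounded, the conclusions of Theorem \ref{th:main}$(i)$ hold. If $\nabla\phi$ is unbounded, those of Theorem \ref{th:main}$(ii)$ hold. If $\phi$ is convex and not constant, then for $p\in(1,\infty)\setminus\{2\}$ every uniform $L^p$ multiplier extends to a bounded holomorphic function on $\Sigma_{\psi_p}$.
\end{theorem}
\begin{proof}
If $\nabla\phi$ is bounded, a dilation gives $V(x,2r)\le2^Ne^{r\|\nabla\phi\|_\infty}V(x,r)$. So $\mu$ is locally doubling.

Conversely, let $\nabla\phi(x)=a\xi$ with $a>0$ and $|\xi|=1$, and let $r>0$. For $y\in B(r\xi,r/2)$ we have
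\[
\phi(x+2y)-\phi(x+y)\ge a\,\xi\cdot y-\tfrac32K|y|^2\ge\frac{ar}2-4Kr^2.
\]
Integrating $e^{-\phi(x+2y)}$ over this ball, we obtain
\[
V(x+2r\xi,r)\le2^Ne^{4Kr^2-ar/2}\,V(x+r\xi,r/2)\le2^Ne^{4Kr^2-ar/2}\,V(x+2r\xi,2r).
\]
Therefore
\[
\frac r2\|\nabla\phi\|_\infty\le\DD(r)+N\log2+4Kr^2.
\]
So local doubling forces $\nabla\phi$ to be bounded. If $K=0$, letting $r\to\infty$ shows that doubling forces $\nabla\phi=0$. Now apply Theorem \ref{th:main} and Proposition \ref{pr:hol}.
\end{proof}

\begin{example}
\begin{enumerate}
\item For $\phi=|x|^2/2$, the operator $A$ is the bi-Ornstein--Uhlenbeck operator of \cite{AGRT}, and Theorem \ref{th:main}$(ii)$ applies. In this case the conclusion can also be read from Proposition \ref{pr:square} and the known sector of the Ornstein--Uhlenbeck semigroup.

\item Let $\phi=(c_1+c_2|x|^2)^m$ with $c_1,c_2,m>0$. For $m>1/2$ these measures appear in \cite{AGRT}. Then $\phi$ is convex with unbounded gradient, whereas for $m\le1/2$ its first and second derivatives are bounded. Hence $-A$ is a generator on every $L^p_\mu$ if and only if $m\le1/2$. For $m=1/2$ the potential is convex and not constant. By Theorem \ref{th:quant}, the semigroup $e^{-tA}$ is then unbounded as $t\to\infty$ for every $p\notin[4-2\sqrt2,4+2\sqrt2]$.

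\item Let $X$ be a complete noncompact manifold with $\Ric+D^2\phi\ge\kappa>0$, for instance a noncompact gradient shrinking Ricci soliton. Fix $o\in X$. By \cite[Theorem 4.26]{Stu} we have $\int e^{c\,d(o,\cdot)^2}d\mu<\infty$ for some $c>0$. If $\mu$ were locally doubling, Lemma \ref{le:growth} would give $V(y,R)\ge e^{-4D(1+d(o,y)/R)}V(o,R)$ for all $y$, which is incompatible with this. So on every such manifold the drift Laplacian has exactly the angles of analyticity of the Ornstein--Uhlenbeck operator. Moreover, its Riesz means of any order fail to be uniformly bounded on $L^p_\mu$ for every $p\in(1,\infty)\setminus\{2\}$.
\end{enumerate}
\end{example}

\end{document}
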